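# Rigid actions that mix along a prescribed set: genericity and a criterion for groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhikov proved that every set $M\subset\mathbb N$ of density zero is a mixing set of some rigid transformation, and asked what happens for general groups. We show that a *generic* transformation mixing along such a set is rigid, has rank one, and has every convex combination of its powers as a weak limit of powers. For every countable virtually solvable group we characterize the mixing sets of free rigid actions, and we prove that rigidity is generic whenever it is possible. We then determine the abelian groups, and the finitely generated virtually solvable groups, to which the zero-density theorem extends.

## 1. Known and new results

Throughout, $G$ is a countably infinite group. Actions preserve the measure of a standard nonatomic probability space $(X,\mu)$. For $M,R\subset G$, an action $T$ is:

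- **$M$-mixing** if $\mu(T_gA\cap B)\to\mu(A)\mu(B)$ for all $A,B$ as $g\to\infty$ in $M$;
- **$R$-rigid** if there are distinct $g_n\in R$ with $\mu(T_{g_n}A\triangle A)\to0$ for all $A$;
- **rigid** if it is $G$-rigid.

Let $\operatorname{Mix}(G,M)$ be the set of $M$-mixing actions. We give it Tikhonov's *leash topology* [T], taken along $M$. This is generated by the pseudometrics
$$\sup_{g\in M\cup F}|\mu(S_gA\cap B)-\mu(T_gA\cap B)|,\qquad F\subset G\text{ finite},\quad A,B\subset X.$$
The space is Polish (§2). *Generic* means true on a dense $G_\delta$ subset.

### Previous results

Ryzhikov [R] constructs rigid $M$-mixing Gaussian and Poisson transformations whenever $M\subset\mathbb N$ satisfies
$$\text{for every }k\text{ there is }n>k\text{ with }\operatorname{dist}(jn,M)>k\text{ for }j=1,\dots,k.\tag{R}$$
This restates the hypothesis of his Theorem 1, and it covers sets of density zero. He also sketches a rank-one, $\kappa$-mixing example, states the zero-density theorem for $\mathbb Z^d$, and leaves general groups as a problem.

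Related work treats rigidity sequences in $\mathbb Z$ and in abelian groups [BJLR, A], their connection with group topologies on $\mathbb Z$ [BGM], and mixing and rigidity along subsequences of asymptotically linearly independent sequences [Z]. For ordinary mixing, Bashtanov [B] proved that conjugacy classes are dense in $\operatorname{Mix}(\mathbb Z^d,\mathbb Z^d)$ and that a generic mixing transformation has rank one.

For rigidity together with mixing along an entire prescribed set, [R] is the strongest result I know. I had no access to the literature, so this account and the references are from memory.

### New results

Write $U_T\xi=\xi\circ T^{-1}$, and let $\Theta$ be the projection onto the constants.

**Theorem A.** *Let $M\subset\mathbb N$ be infinite.*

*(a) Suppose that $M$ satisfies (R), as it does if its lower density is zero. Then a generic $T\in\operatorname{Mix}(\mathbb Z,M)$ has rank one, and every operator in the weakly closed convex hull of $\{U_T^s:s\in\mathbb Z\}$ is a weak limit of powers $U_T^{n_i}$ with $n_i\to+\infty$.*

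*(b) If (R) fails, every $M$-mixing transformation is mildly mixing.*

No set of weak limits of powers can be larger than the one in (a). The limit $I$ gives rigidity, and the limits $\kappa\Theta+(1-\kappa)I$ give $\kappa$-mixing. Gaussian and Poisson systems never satisfy (a), since a weak limit equal to $\frac12I$ on the first chaos equals $\frac14I$ on the second. Part (b) is an easy complement.

Call $G$ **uniformly amenable** if its ultrapower along a nonprincipal ultrafilter on $\mathbb N$ is amenable as a discrete group. The notion is due to Keller. Virtually solvable groups have this property, because their ultrapowers are virtually solvable. A *word* is an element $w$ of $G*\langle x\rangle$, and $w(g)$ is its value at $x=g$. Put $M^\circ=M\cup\{e\}$.

**Theorem B.** *Let $G$ be uniformly amenable and let $M,R\subset G$. The following are equivalent.*

1. *Some free action is $R$-rigid and $M$-mixing.*
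2. *In some Hausdorff group topology on $G$, the set $R$ accumulates at $e$ and $M$ has no accumulation point.*
3. *For every finite set $\mathcal W$ of words there is $g\in R\setminus\{e\}$ such that each $w\in\mathcal W$ satisfies $w(g)=w(e)$ or $w(g)\notin M^\circ$.*
4. *A generic element of $\operatorname{Mix}(G,M)$ is free and $R$-rigid.*

*The equivalence is false if "uniformly amenable" is weakened to "amenable".*

Call $M$ **admissible** if some free rigid action is $M$-mixing. Call $M$ **null** if every left-invariant mean vanishes on it, that is, if its upper Banach density is zero. Finite unions of infinite-index subgroups are null.

Say that $G$ has **division type** if it has a finite-index normal subgroup $A\cong\mathbb Z^d$ such that the conjugation operators span a division algebra over $\mathbb Q$ in $\operatorname{End}(A\otimes\mathbb Q)$.

**Theorem C.** *(a) Let $G$ be abelian. All null sets are admissible if and only if, for every prime $p$, the subgroup $pG$ is finite or has finite index.*

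*(b) Let $G$ be finitely generated and virtually solvable, with word balls $B(r)$. If $G$ has division type, every $M$ with $\liminf_r|M\cap B(r)|/|B(r)|=0$ is admissible. Otherwise some union of two infinite-index subgroups is not admissible.*

Thus the zero-density theorem holds for $\mathbb Q^d$, $\bigoplus\mathbb Z/p$ and the infinite dihedral group. It fails for $\bigoplus\mathbb Z$, $\bigoplus\mathbb Z/4$, the Heisenberg group and the Klein bottle group.

The following extension of Bashtanov's theorem turns single examples into generic ones.

**Theorem D.** *Let $G$ be amenable and let $M\subset G$ be arbitrary. The conjugacy class of every free $M$-mixing action is dense in $\operatorname{Mix}(G,M)$.*

**Borrowed ideas.** Passing through Bernoulli actions in Theorem D follows Tikhonov and Bashtanov. Lemma 3 is the random colouring argument of Abért and Weiss [AW]. Condition 3 is modelled on Markov's criterion for topologizing a countable group. Section 5 builds on Ryzhikov's construction, written in the style of the $(C,F)$-constructions of del Junco and Danilenko.

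## 2. Preliminaries

Fix a dense sequence $(A_i)$ in the measure algebra. The space $\operatorname{Act}(G)$ of all actions is Polish in the weak topology. Attach to $T$ the functions
$$m\mapsto\mu(T_mA_i\cap A_j)-\mu(A_i)\mu(A_j),\qquad m\in M.$$
This identifies $\operatorname{Mix}(G,M)$ homeomorphically with a closed subset of $\operatorname{Act}(G)\times c_0(M)^{\mathbb N^2}$. So $\operatorname{Mix}(G,M)$ is Polish, and its topology refines the weak topology. It contains the Bernoulli actions.

For probability laws, put $\|\alpha-\beta\|=\sup_E|\alpha(E)-\beta(E)|$. Closeness of laws always refers to this distance.

A process $Y=(Y_g)_{g\in G}$ is *stationary* if its law is invariant under left translations. Write $\lambda_g(Y)$ for the law of $(Y_g,Y_e)$, and $\lambda_\infty(Y)$ for the product of the two marginals.

An action $T$ and a finite-valued function $f$ give the stationary process $f_g=f\circ T_g^{-1}$. We denote its pair laws by $\lambda_g(T,f)$ and put $f|_K=(f_g)_{g\in K}$. The sets
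$$\Big\{S:\sup_{g\in M\cup F}\|\lambda_g(S,f)-\lambda_g(T,f)\|<\varepsilon\Big\},\qquad F\ni e\text{ finite},$$
form a neighbourhood base at $T$.

**Lemma 1.** *Let $S$ be an action, and let $u,f$ be finite-valued functions whose laws are $\delta$-close. Some action $S'$ isomorphic to $S$ satisfies $\|\lambda_g(S',f)-\lambda_g(S,u)\|\le2\delta$ for all $g$.*

*Proof.* Change $u$ on a set of measure at most $\delta$ so that it has the law of $f$. Then conjugate by a measure space isomorphism carrying the new function to $f$. ∎

A **block process** is a process $Z_g=\Phi((\omega_{gw})_{w\in W})$, where $W$ is finite and nonempty and the $\omega_g$ are independent and uniform on some $L=\{\pm1\}^r$.

## 3. Proof of Theorem D

**Lemma 2.** *Let $G$ be amenable. Let $Y$ be a finite-valued stationary process with $\lambda_g(Y)\to\lambda_\infty(Y)$ as $g\to\infty$ in $M$. For every finite $F$ and $\varepsilon>0$ there is a block process $Z$ with*
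$$\|\lambda_g(Z)-\lambda_g(Y)\|\le\varepsilon\qquad(g\in M\cup F).$$

*Proof.* Choose a finite $K\supset F$ such that $\|\lambda_g(Y)-\lambda_\infty(Y)\|<\varepsilon/2$ on $M\setminus K$. Choose a Følner set $W$ such that
$$p(g):=\frac{|gW\cap W|}{|gW\cup W|}>1-\varepsilon/2\qquad(g\in K).$$

Give the points $v\in G$ independent labels $(\theta_v,Y^v)$, where $\theta_v$ is uniform on $[0,1]$ and $Y^v$ is an independent copy of $Y$. Let $v(g)$ minimize $\theta_v$ over $gW$, and put
$$Z'_g=Y^{v(g)}_{v(g)^{-1}g}.$$
This is a fixed function of the labels at $(gw)_{w\in W}$.

The event $v(g)=v(e)$ has probability $p(g)$. Conditioning on all the $\theta_v$ gives
$$\lambda_g(Z')=p(g)\lambda_g(Y)+(1-p(g))\lambda_\infty(Y).$$
This is $\varepsilon/2$-close to $\lambda_g(Y)$ for every $g\in M\cup K$.

Represent each label as a function of an infinite sequence of fair bits. For large $r$, the variable $Z'_e$ agrees, outside an event of probability $\varepsilon/4$, with a function of the first $r$ bits at the sites of $W$. That function defines $Z$. ∎

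**Lemma 3.** *Let $S$ be free, $K\subset G$ finite, $\zeta$ a finite-valued function, $L$ a finite set and $\delta>0$. There is $u:X\to L$ such that the law of $(\zeta,u|_K)$ is $\delta$-close to $\operatorname{law}(\zeta)\otimes\operatorname{unif}(L^K)$.*

*Proof.* Take increasing finite Borel partitions $\mathcal P_n$ that separate points. Colour the atoms of $\mathcal P_n$ independently and uniformly by $L$, and let $u(x)$ be the colour of $x$.

For almost every $(x,y)$, the $2|K|$ points $S_h^{-1}x,S_h^{-1}y$ $(h\in K)$ are distinct. They therefore lie in distinct atoms for large $n$. By Fubini's theorem and dominated convergence, the random number $\mu\{\zeta=z,\ u|_K=\omega\}$ has mean tending to $\mu\{\zeta=z\}|L|^{-|K|}$, and second moment tending to the square of that value. Apply Chebyshev's inequality to the finitely many pairs $(z,\omega)$. ∎

We need this control at infinitely many times simultaneously. We use many scales, arranged so that each time is bad for at most one of them, and take a majority vote.

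**Lemma 4.** *Let $S$ be free and $M$-mixing. Let $W\subset G$ be finite and nonempty, $L=\{\pm1\}^r$ and $\varepsilon>0$. There is $u:X\to L$ such that, for every $g\in M$, the law of $u|_{W\cup gW}$ is $\varepsilon$-close to uniform.*

*Proof.* Fix an odd $k$ and $\delta>0$, and put $E_0=WW^{-1}$. For $j=1,\dots,k$, choose $u^j:X\to L$ and then a finite $E_j\supset E_{j-1}$ as follows.

- **(i)** With $K_j=E_{j-1}W$, the function $u^j$ is given by Lemma 3 for $K_j$, $\delta$ and $\zeta=(u^i|_{K_j})_{i<j}$.
- **(ii)** For $g\in M\setminus E_j$, the joint law of $(u^i|_W)_{i\le j}$ and $(u^i|_{gW})_{i\le j}$ is $\delta$-close to the product of their laws. This is possible by $M$-mixing.

Let $u$ be the coordinatewise majority of $u^1,\dots,u^k$.

Fix $g\in M$ and put $V=W\cup gW$. Let $j\ge1$ be least with $g\in E_j$, taking $j=k$ if there is no such index. We claim that $(u^i|_V)_{i\ne j}$ is $2k\delta$-close to uniform.

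First consider the indices $i<j$, assuming $j\ge2$. Then $g\notin E_{j-1}$, so $W$ and $gW$ are disjoint. By (i) and stationarity, both $(u^i|_W)_{i<j}$ and $(u^i|_{gW})_{i<j}$ are $(j-1)\delta$-close to uniform. By (ii), $(u^i|_V)_{i<j}$ is $(2j-1)\delta$-close to uniform.

For $i>j$ we have $V\subset K_i$. By (i), adjoining $u^i|_V$ adds at most $\delta$ to the error. This proves the claim.

Now replace $u^j|_V$ by fresh independent fair bits. The resulting majority on $V$ is $2k\delta$-close to uniform. It differs from $u|_V$ only if the other $k-1$ votes are tied in one of the $r|V|$ coordinates. Hence the distance of the law of $u|_V$ from uniform is at most
$$4k\delta+2r|W|\binom{k-1}{(k-1)/2}2^{-(k-1)}.$$
This bound does not depend on $g$. Choose $k$ large and then $\delta$ small. ∎

*Proof of Theorem D.* Let $S,T\in\operatorname{Mix}(G,M)$ with $S$ free. Fix $f$, a finite $F\ni e$, and $\varepsilon>0$.

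Lemma 2, applied to the process $(T,f)$, gives a block process with data $\Phi,W,L$. Apply Lemma 4 to $S$ and $M\cup F$, and put $u'=\Phi(u|_W)$. Since $u'_g=\Phi((u_{gw})_{w\in W})$, we get
$$\|\lambda_g(S,u')-\lambda_g(T,f)\|\le2\varepsilon\qquad(g\in M\cup F).$$
Taking $g=e$ shows that the laws of $u'$ and $f$ are $2\varepsilon$-close. By Lemma 1, some conjugate $S'$ of $S$ satisfies $\|\lambda_g(S',f)-\lambda_g(T,f)\|\le6\varepsilon$ on $M\cup F$. ∎

## 4. Proof of Theorem A

**Lower density zero implies (R).** Fix $k$. Among the integers $k<n\le N/(k+1)$, at most $k(2k+1)|M\cap[1,N]|$ violate the requirement in (R). This is $o(N)$ along a sequence of $N$.

**Rank one is generic.** Rank one means that for every $N$ there is a tower of disjoint levels $B,TB,\dots,T^{h-1}B$ such that each of $A_1,\dots,A_N$ is at distance less than $1/N$ from a union of levels. For fixed $N$ this is weakly open: for $S$ near $T$, use the base $B\setminus\bigcup_{0<i<h}S^iB$. So rank one is a $G_\delta$ property. Mixing rank-one transformations exist [O], and Theorem D gives density.

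**Weak limits.** For a list of integers $s=(s_1,\dots,s_q)$, let $\mathcal O(s,N)$ consist of those $T\in\operatorname{Mix}(\mathbb Z,M)$ for which some $n>N$ satisfies
$$\Big|\mu(T^nA_i\cap A_j)-\frac1q\sum_{t=1}^q\mu(T^{s_t}A_i\cap A_j)\Big|<\frac1N\qquad(i,j\le N).$$
These countably many sets are open. If $T$ lies in all of them, every rational convex combination of its powers is a weak limit of the required kind. The set of such limits is weakly closed. So it suffices to prove that each $\mathcal O(s,N)$ is dense.

Fix $T\in\operatorname{Mix}(\mathbb Z,M)$, a finite-valued $f$, a finite $F\ni0$, and $0<\varepsilon<1/(16N)$. Refining $f$, assume that $A_1,\dots,A_N$ are unions of its level sets. Repeating the list $s$, assume that $1/q<\varepsilon$.

By Lemma 2 there is a block process $Y$ whose pair laws are $\varepsilon$-close to those of $(T,f)$ on $M\cup F$. Choose $\ell\ge1$ such that $F\cup\{s_1,\dots,s_q\}\subset[-\ell,\ell]$ and $\lambda_m(Y)=\lambda_\infty(Y)$ for $|m|>\ell$. By (R), choose $n>\max(N,\ell/\varepsilon)$ with
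$$\operatorname{dist}(jn,M)>(q+1)\ell\qquad(1\le j\le q).$$

Put $\sigma_0=0$ and $\sigma_t=s_1+\dots+s_t$. Take independent copies $Y^k$ $(k\in\mathbb Z)$ of $Y$, and define
$$\widetilde Y_{kqn+tn+a}=Y^k_{a+\sigma_t}\qquad(0\le t<q,\ \ 0\le a<n).$$
Let $Y'_i=\widetilde Y_{i+\theta}$, where $\theta$ is independent and uniform on $\{0,\dots,qn-1\}$. Then $Y'$ is stationary and has the same one-dimensional marginal as $Y$. We compute its pair laws by conditioning on $\theta$.

- *Let $|m|\le\ell$.* The two positions have the same $k$ and $t$ with probability at least $1-\ell/n$. Thus $\|\lambda_m(Y')-\lambda_m(Y)\|\le\varepsilon$.
- *Let $m\in M$ with $m>\ell$.* The two positions either read different copies of $Y$, or read one copy at lag $m-jn+\sigma_{t+j}-\sigma_t$ for some $0\le j<q$. This lag exceeds $\ell$ in absolute value. Thus $\lambda_m(Y')=\lambda_\infty(Y')=\lambda_m(Y)$.
- *Let $m=n$.* Then $\lambda_n(Y')=\frac1q\big(\sum_{t=1}^{q-1}\lambda_{s_t}(Y)+\lambda_\infty(Y)\big)$. This is $2\varepsilon$-close to $\frac1q\sum_{t=1}^q\lambda_{s_t}(Y')$.

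By the second item, Lemma 2 applies to $Y'$. Use it with the finite set $[-\ell,\ell]\cup\{n\}$. We obtain a block process $Z$ whose pair laws are $3\varepsilon$-close to those of $(T,f)$ on $M\cup F$, and such that $\lambda_n(Z)$ is $4\varepsilon$-close to $\frac1q\sum_t\lambda_{s_t}(Z)$.

Lemma 1, with $\delta=3\varepsilon$, now gives a Bernoulli transformation $S$ with
$$\sup_{m\in M\cup F}\|\lambda_m(S,f)-\lambda_m(T,f)\|\le9\varepsilon,\qquad
\Big\|\lambda_n(S,f)-\frac1q\sum_t\lambda_{s_t}(S,f)\Big\|\le16\varepsilon.$$
So $S\in\mathcal O(s,N)$. Since $\varepsilon$ can be arbitrarily small, (a) follows.

**Part (b).** Suppose that $0<\mu(A)<1$, $n_i\to\infty$ and $\mu(T^{n_i}A\triangle A)\to0$. If (R) fails, there are fixed $j\ge1$ and $l$ with $jn_i+l\in M$ along a subsequence. But
$$\mu(T^{jn_i+l}A\cap T^lA)\to\mu(A)\ne\mu(A)^2,$$
so $T$ is not $M$-mixing. ∎

## 5. Proof of Theorem B

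**1 ⇒ 2.** Pull back the weak topology by the injective homomorphism $g\mapsto T_g$. This gives a metrizable group topology in which $R$ accumulates at $e$. If distinct $m_n\in M$ converged to $h$, then $\mu(T_{m_n}A\cap T_hA)\to\mu(A)$. For $\mu(A)=1/2$ this contradicts $M$-mixing.

**2 ⇒ 3.** Each $w(e)$ has a neighbourhood containing no other point of $M^\circ$. Word maps are continuous, so every $g\in R\setminus\{e\}$ close enough to $e$ works.

**1 ⇔ 4.** The $R$-rigid actions form the weakly $G_\delta$ set
$$\bigcap_{N}\ \bigcap_{K\text{ finite}}\ \bigcup_{g\in R\setminus K}\{T:\mu(T_gA_i\triangle A_i)<1/N\text{ for all }i\le N\}.$$
Freeness is also $G_\delta$. Indeed, $\mu(\operatorname{Fix}T_g)$ is the infimum of $\sum_{A\in\mathcal P}\mu(T_gA\cap A)$ over finite partitions $\mathcal P$, so it is upper semicontinuous in $T$. Both properties are invariant under conjugation, so Theorem D gives 1 ⇒ 4. The converse holds because $\operatorname{Mix}(G,M)$ is nonempty.

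### The implication 3 ⇒ 1

**Lemma 5.** *Assume condition 3. For finite $F,K\subset G$ and $\varepsilon>0$, there are $g\in R\setminus K$ and a finite set $C\ni e$ such that:*

- **(i)** *$f\,c\,c'^{-1}f'^{-1}\notin M^\circ$ for all $f,f'\in F$ and all distinct $c,c'\in C$;*
- **(ii)** *for each $f\in F$, at least $(1-\varepsilon)|C|$ elements $c\in C$ satisfy $f^{-1}gfc\in C$.*

*Proof.* Enumerate all words, and let $\gamma_n\in R\setminus\{e\}$ satisfy condition 3 for the first $n$ of them. The words $h^{-1}x$ show that $\gamma_n$ eventually leaves every finite set.

Let $\gamma$ be the class of $(\gamma_n)$ in the amenable ultrapower, taken along the ultrafilter $\mathcal U$. The subgroup generated by the elements $f^{-1}\gamma f$, $f\in F$, is amenable. So it contains a finite nonempty set $C^*$ satisfying (ii) with $\gamma$ in place of $g$. After a right translation, $e\in C^*$.

List $C^*$ without repetition as $w_1(\gamma),\dots,w_k(\gamma)$. Here each $w_i$ is a product of words $f^{-1}x^{\pm1}f$, and $w_1$ is the empty word. In particular $w_i(e)=e$.

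For $\mathcal U$-almost every $n$, the elements $c_i=w_i(\gamma_n)$ are distinct and satisfy each of the finitely many relations $f^{-1}\gamma_nfc_i=c_j$ whose counterpart holds in the ultrapower. Then (ii) holds for $g=\gamma_n$ and $C=\{c_1,\dots,c_k\}$.

Take such an $n$ so large that $\gamma_n\notin K$ and all the words $v=fw_iw_j^{-1}f'^{-1}$ are among the first $n$. For $i\ne j$ we have $v(\gamma_n)\ne ff'^{-1}=v(e)$. Hence $v(\gamma_n)\notin M^\circ$, which is (i). ∎

**Positive definite functions.** Let $B_1\subset B_2\subset\cdots$ be finite symmetric sets that contain $e$ and exhaust $G$. We choose $g_j$ and $C_j$ inductively. Write $D_{i,j}=C_iC_{i+1}\cdots C_j$ and $D_{i,i-1}=\{e\}$, and note that $D_{i,j}\subset D_{1,j}$.

At step $j$, apply Lemma 5 with
$$F=B_jD_{1,j-1},\qquad K=\{g_1,\dots,g_{j-1}\},\qquad\varepsilon=1/j.$$
By (i),
$$d\,c\,c'^{-1}d'^{-1}\notin B_jM^\circ B_j\qquad(d,d'\in D_{1,j-1};\ \ c,c'\in C_j\text{ distinct}).\tag{5.1}$$

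Define
$$\varphi_{i,j}(h)=\frac{|hD_{i,j}\cap D_{i,j}|}{|D_{i,j}|}.$$
These are real, finitely supported, positive definite functions with value $1$ at $e$.

Let $j\ge i$. By (5.1), the sets $D_{i,j-1}c$, $c\in C_j$, are disjoint, and their union is $D_{i,j}$. Hence $\varphi_{i,j}\ge\varphi_{i,j-1}$. Moreover, for $h\in B_jM^\circ B_j$, an equality $hd'c'=dc$ forces $c=c'$, so $\varphi_{i,j}(h)=\varphi_{i,j-1}(h)$. The positive definite limit $\varphi_i=\lim_j\varphi_{i,j}$ therefore satisfies
$$\varphi_i=\varphi_{i,j-1}\quad\text{on }B_jM^\circ B_j\qquad(j\ge i).\tag{5.2}$$

For $b\in B_j$ and $d\in D_{i,j-1}$, put $f=bd$. Then $(b^{-1}g_jb)\,dc=d\,(f^{-1}g_jf)\,c$, so (ii) gives
$$\varphi_i(b^{-1}g_jb)\ge\varphi_{i,j}(b^{-1}g_jb)\ge1-1/j.\tag{5.3}$$

**The action.** Take independent centred Gaussian processes $(\eta_{i,a})_{a\in G}$, $i\ge1$, with $\mathbb E\,\eta_{i,a}\eta_{i,b}=\varphi_i(a^{-1}b)$. Let $T$ be the shift on their joint sample space, so that $\eta_{i,a}\circ T_g^{-1}=\eta_{i,ga}$.

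*It is free.* Given $h\ne e$, choose $i$ with $h\in B_i$. By (5.2) with $j=i$, we have $\varphi_i(h)=0$. Hence $\eta_{i,h}\ne\eta_{i,e}$ almost surely.

*It is $R$-rigid.* By (5.3), $\eta_{i,g_jb}\to\eta_{i,b}$ in $L^2$ for all $i,b$. Bounded Lipschitz functions of finitely many coordinates are dense in $L^2$, so $T_{g_j}\to\mathrm{Id}$.

*It is $M$-mixing.* By (5.2), for fixed $i,a,b$ we have $\varphi_i(a^{-1}mb)=0$ for all but finitely many $m\in M$. So if $A,B$ depend on finitely many coordinates, then $T_mA$ and $B$ are independent for all but finitely many $m\in M$. Such sets are dense in the measure algebra.

This proves the equivalence of conditions 1–4.

### Amenability is not enough

We use two published facts.

- Every infinite field has a nondiscrete Hausdorff field topology [K].
- For every sufficiently large prime $p$, the group
$$\Gamma=\langle x_1,x_2,x_3\mid x_i^p=1,\ [[x_i,x_j],x_j]=1\ (i\ne j)\rangle$$
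has property (T) [EJ].

Fix such a $p$. The group $G=SL_3(\overline{\mathbb F}_p)$ is locally finite, hence amenable. Write $E_{ij}(t)$ for the elementary matrices, and take $M=\varnothing$ and $R=\{E_{12}(t):t\in\overline{\mathbb F}_p\}$. The first fact gives condition 2.

Suppose that condition 1 holds for an action $T$. Call a scalar sequence $(t_n)$ *small* if $T_{E_{12}(t_n)}\to\mathrm{Id}$. Conjugation by signed permutation matrices shows that any $E_{ij}$ gives the same notion. The identity
$$[E_{ij}(s),E_{jk}(t)]=E_{ik}(st)\qquad(i,j,k\text{ distinct})$$
shows that products of small sequences are small. By assumption, some sequence of nonzero scalars $t_n$ is small.

Sending $x_1,x_2,x_3$ to $E_{12}(t_n),E_{23}(t_n),E_{31}(t_n)$ defines a homomorphism from $\Gamma$ onto a subgroup $H_n\le G$. Property (T) gives a constant $c$ such that
$$\sup_{\gamma\in\Gamma}\|\pi(\gamma)\xi-\xi\|\le c\max_i\|\pi(x_i)\xi-\xi\|$$
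for every unitary representation $\pi$ of $\Gamma$ and every vector $\xi$. Hence $T_{h_n}\to\mathrm{Id}$ for every choice of $h_n\in H_n$.

The group $H_n$ contains $E_{32}(t_n^2)$. If it contains $E_{12}(s)$, then it contains $E_{13}(st_n)$, and therefore $E_{12}(st_n^3)$. Since $t_n$ has finite multiplicative order, it follows that $E_{12}(t_n^{-2})\in H_n$.

Thus $(t_n^{-2})$ is small, and so is the constant sequence $t_n^{-2}\cdot t_n\cdot t_n=1$. Then $E_{12}(1)$ acts trivially, contradicting freeness. ∎

## 6. Proof of Theorem C

Both negative statements come from one obstruction.

**Lemma 6.** *Let $H\le G$ have finite index, and let $w_1,\dots,w_k$ be words with $w_i(e)=e$. Suppose that $M$ contains every $w_i(H)$ and also the set $\{h\in H:w_i(h)=e\text{ for all }i\}$. Then $M$ is not admissible.*

*Proof.* Otherwise, by 1 ⇒ 2, there is a nondiscrete Hausdorff group topology with a neighbourhood $V$ of $e$ such that $V\cap M=\{e\}$. For $h\in H$ close enough to $e$, the element $h$ and all the $w_i(h)$ lie in $V$. Then every $w_i(h)=e$, so $h\in M$, and so $h=e$.

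Thus $H$ is discrete, hence closed. Having finite index, it is open. So $G$ is discrete, a contradiction. ∎

**Part (a).** Write $G[p]=\{g:pg=0\}$. If $pG$ is infinite and has infinite index, then $G[p]$ also has infinite index. So $pG\cup G[p]$ is null. It is not admissible, by Lemma 6 with $H=G$ and $w(x)=px$.

Conversely, assume that each $pG$ is finite or has finite index. Put $H=G[p]$ if some $pG$ is finite, and $H=G$ otherwise. Then $H$ has finite index, and for every integer $k$ the group $kH$ is either zero or of finite index in $G$.

Let $M$ be null, and let $\nu$ be an invariant mean on $H$. Every word map has the form $w(g)=kg+h$. If $kH=0$, then $w=w(0)$ on $H$. Otherwise $w_*\nu$ is a $kH$-invariant mean on $G$. The average of its translates over a transversal of $kH$ containing $0$ is $G$-invariant, and so vanishes on $M^\circ$. Hence
$$\nu\{g\in H:w(g)\in M^\circ\}=0.$$
Finitely many such sets, together with $\{0\}$, cannot cover $H$. So condition 3 of Theorem B holds with $R=G$.

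**Part (b), division type.** Let $A\cong\mathbb Z^d$ be as in the definition. For a word $w$ and $a\in A$, we have $w(a)=L_w(a)\,w(e)$, where $L_w$ is an integer combination of conjugation operators. Either $L_w=0$, in which case $w=w(e)$ on $A$, or $L_w$ is injective.

Given a finite set $\mathcal W$ of words, there is $c>0$ such that, for large $r$, every $w\in\mathcal W$ maps the cube $Q_r=[-cr,cr]^d\cap A$ into $B(r)$. Each word with $L_w\ne0$ sends at most $|M\cap B(r)|+1$ points of $Q_r$ into $M^\circ$. Since $|B(r)|=O(r^d)$, this number is $o(|Q_r|)$ along a sequence of radii. So some nontrivial $a\in Q_r$ satisfies condition 3, and $M$ is admissible.

**Part (b), the remaining groups.** Take a solvable normal subgroup of finite index, and let $H$ be the last term of its derived series that has finite index in $G$. Then $H$ is normal, it has finitely many generators $a_1,\dots,a_k$, and $[H,H]$ has infinite index.

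If the centre $Z(H)$ has infinite index, apply Lemma 6 with $w_i=[x,a_i]$. It shows that $[H,H]\cup Z(H)$ is not admissible.

Otherwise $Z(H)$ is a finitely generated abelian normal subgroup of finite index. For suitable $t$, its subgroup $A$ of $t$-th powers is isomorphic to $\mathbb Z^d$, normal in $G$, and of finite index. Since $G$ does not have division type, the algebra spanned by the conjugation operators contains a nonzero noninvertible element $L$. By the Cayley–Hamilton theorem, $L$ is singular as a matrix.

After clearing denominators, $L$ is the restriction to $A$ of a word map $\prod_i h_ix^{n_i}h_i^{-1}$. Both $L(A)$ and $\ker(L|_A)$ have infinite index. By Lemma 6, applied to the subgroup $A$, their union is not admissible. ∎
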